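\documentclass[11pt,fleqn]{amsart}
\usepackage{latexsym,amsmath,amssymb,amsfonts}

\providecommand{\lra}{\longrightarrow}
\providecommand{\CC}{{\mathbb{C}}}
\providecommand{\RR}{{\mathbb{R}}}
\providecommand{\KK}{{\mathcal K}}
\providecommand{\WW}{{\mathcal W}}
\newcommand{\ang}[1]{\langle #1 \rangle}
\newcommand{\Vb}{\overline{V}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Index}{Index}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\begin{document}

\title[An index formula for an arbitrary distribution]{An Index Formula for the Extended Heisenberg Algebra of an Arbitrary Distribution}
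\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical pseudodifferential operators on a closed manifold, together with the Heisenberg operators of a subbundle $H$ of the tangent bundle, generate an extended Heisenberg algebra.
We prove a local formula for the index, and for the equivariant index, of the Fredholm operators in this algebra, acting between arbitrary vector bundles.
No condition is imposed on the corank of $H$ or on its Levi form.
The formula is that of Atiyah, Segal and Singer, with the exterior product of forms and the restriction to the fixed point set replaced by explicit deformations.
\end{abstract}

\maketitle

\section{Introduction}

The {\em extended Heisenberg algebra} of Epstein, Melrose and Mendoza \cite{Me97,EM} places the classical and the Heisenberg pseudodifferential operators of a contact manifold in one calculus.
In \cite{vE} van Erp found an index formula for its scalar Fredholm operators. His proof uses the transpose of an operator, and he explains why it fails for systems.

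Much has been done since for co-oriented contact manifolds.
Baum and van Erp \cite{BvE} computed the $K$-homology class of a Heisenberg elliptic operator on vector bundles.
Gorokhovsky and van Erp obtained local formulas for Heisenberg elliptic systems \cite{GvE1}, for systems in the extended calculus \cite{GvE2}, and recently for the equivariant index in the Heisenberg calculus proper \cite{GvE3}.
These three papers are the closest to the present one.
Their formulas depend on the contact condition: the symbols are sections of a locally trivial bundle of algebras, whose curvature is an inner derivation and which carries a regularized trace.

The Heisenberg calculus, however, exists for every subbundle $H\subset TM$.
In that generality the index is known to be computed by the inverse of a Connes--Thom isomorphism, applied to the class of the symbol (see \cite{vE10} for the method, and Mohsen \cite{Mo1,Mo2} for much more general filtrations).
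This inverse has been worked out for foliations \cite{vE11}, and Goffeng and Kuzmin \cite{GK} extended the results of \cite{BvE} to locally trivial bundles of osculating groups with flat coadjoint orbits.
We know of no local formula in terms of the principal symbol for general $H$, even in corank one.

We give such a formula here, for the extended calculus of an arbitrary $H$. The corank is unrestricted, the rank of the Levi form may vary from point to point, and nothing is assumed orientable.
For a Fredholm system $P$ with smooth extended symbol $\sigma$ it reads
\begin{equation}\label{eq:intro}
\Index P=-\sum_{k\ge 1}\frac{(k-1)!}{(2\pi i)^k(2k-1)!}\int_{S^*_eM}\tr\,(\sigma^{-1}\star d\sigma)^{\star(2k-1)}\wedge \Td(TM\otimes\CC).
\end{equation}
Here $S^*_eM$ is the extended cosphere bundle, and $\star$ is an explicit product of differential forms that extends the composition of symbols.
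The differential and the integral are the ordinary ones, and nothing has to be regularized.
The full statement, Theorem \ref{theorem}, allows operators between two different vector bundles and gives the character of the index for a compact group action.
It thus covers the index problems of \cite{vE,GvE1,GvE2,GvE3} and removes the contact hypothesis from all of them.

As in the work of Gorokhovsky and van Erp, we construct a homotopy invariant of the symbol and evaluate it on generators of $K$-theory.
Their generators, like those of \cite{vE}, come from Toeplitz operators, which need not exist for general $H$.
We use classical elliptic operators instead: every Fredholm operator in the extended algebra is stably homotopic to one (Proposition \ref{prop:reduction}).

The main new ingredient is the product $\star$.
Deformations of the de Rham complex of a Poisson manifold are in general obstructed by curvature \cite{BM}.
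For a Poisson structure that is constant along the fibers of a vector bundle, we write the generator of the Moyal product as a commutator with $d$.
Its exponential then acts on all forms and commutes with $d$, whatever the curvature and however the Poisson tensor varies.

\section{Weyl algebras}\label{section:weyl}

We need the Weyl algebra of a family of skew forms of varying rank. On a single fiber this is an instance of Rieffel's deformation \cite{Ri}.

Let $B$ be a compact manifold, possibly with boundary, and $U\to B$ a real vector bundle.
A local frame $e_j$ gives fiber coordinates $\xi_j$ and derivatives $\partial_j$.
A smooth function $f$ on $U$ is {\em tempered} if, locally over $B$, for every $\alpha$ there is an $l$ such that $\partial_b^\alpha\partial_\xi^\beta f=O(\ang{\xi}^l)$ for all $\beta$.
A smooth section $\mu=\sum\mu_{jk}e_j\otimes e_k$ of $U\otimes U$ defines the fiberwise Fourier multiplier
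\[ G_\mu=\exp\Big(\frac i2\sum\mu_{jk}\partial_j\partial_k\Big).\]

\begin{lemma}\label{lemma:gauss}
The operator $G_\mu$ preserves tempered functions.
Let $w$ be a product of real powers of expressions $\ang{\xi'}$, where each $\xi'$ is a group of fiber coordinates.
If $f$ and all its derivatives are $O(w)$, the same holds for $G_{s\mu}f$, uniformly for $s\in[0,1]$.
\end{lemma}
\begin{proof}
We have $G_\mu f=\phi_k*(1-\sum\partial_j^2)^kf$, where $\phi_k$ is the inverse Fourier transform of $\ang{v}^{-2k}e^{-i\mu(v,v)/2}$.
Given $l$, if $k$ is large then $\phi_k$ and its $b$-derivatives of order at most $l$ are $O(\ang{\xi}^{-l})$.
Both assertions follow from Peetre's inequality, with $s$ treated as one more base variable.
\end{proof}

Now let $V\to B$ be a vector bundle with a skew section $\omega$ of $V\otimes V$.
Write $i_1,i_2,\dots$ for the inclusions of $V$ in a sum of copies of $V$, and $\Delta=i_1+i_2$ for the diagonal in $V\oplus V$.
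For a tensor $\mu$ put $\mu^{ab}=(i_a\otimes i_b)\mu$.
The Moyal product is
\[ a\# a'=\Delta^*G_{\omega^{12}}(a\boxtimes a'),\qquad (a\boxtimes a')(\xi,\xi')=a(\xi)a'(\xi').\]
A {\em symbol of order $k$} is a function with $\partial_b^\alpha\partial_\xi^\beta a=O(\ang{\xi}^{k-|\beta|})$; symbols of order $-\infty$ are called Schwartz.
Since $G_{\omega^{12}}$ commutes with fiber derivatives, Lemma \ref{lemma:gauss} shows that orders add under $\#$.
Taylor's formula for $s\mapsto G_{s\omega^{12}}$ gives the usual asymptotic expansion, which starts with $aa'$ and drops two orders at each step.

Let $\Vb$ be the radial compactification of $V$, and $Y$ its sphere bundle at infinity.
The classical symbols of order zero form the $*$-algebra $\WW=(C^\infty(\Vb),\#)$, and restriction to $Y$ is a homomorphism.
For $b\in B$ let $\lambda_b(a)u=a\#u$ on $L^2(V_b)$.
This is the pseudodifferential operator with symbol $a(\xi-\frac12\omega v)$, where $v$ is dual to $\xi$.
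By the Calder\'on--Vaillancourt theorem its norm is bounded by the suprema of finitely many derivatives of $a$.
Let $W$ be the $C^*$-completion of $\WW$ in the norm $\sup_b\|\lambda_b(a)\|$, and $J$ the closure of the Schwartz symbols.
The ideal $J$ is essential, because each $\lambda_b$ is nondegenerate on it.

There is an exact sequence
\begin{equation}\label{eq:weyl}
0\to J\to W\to C(Y)\to 0.
\end{equation}
Indeed, the translates of $a$ give unitarily equivalent operators, and these converge strongly to the scalar $a(y)$ when the translation tends to $y\in Y$.
So restriction to $Y$ is continuous.
A smooth symbol that vanishes on $Y$ has order $-1$, and is therefore a norm limit of Schwartz symbols.
Hence $W/J$ is a $C^*$-completion of $C^\infty(Y)$, and the only one is $C(Y)$.

\begin{lemma}\label{lemma:inverse}
If $a\in M_r(\WW)$ and every $\lambda_b(a)$ is invertible, then $a$ is invertible in $M_r(\WW)$.
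\end{lemma}
\begin{proof}
The translation argument shows that $a|_Y$ is invertible.
Asymptotic summation gives $a'\in M_r(\WW)$ with $a\#a'=1-\rho$, where $\rho$ is Schwartz.
Put $T_b=\lambda_b(a)$.
Conjugating $T_b$ by a translation or a modulation of $L^2(V_b)$ translates $a$.
Thus $T_b$ is a norm-smooth vector for these conjugations, and so is $T_b^{-1}$.
It follows that $T_b^{-1}$ preserves Schwartz space, with seminorm bounds that depend on $b$ only through $\|T_b^{-1}\|$.
Let $y_b=T_b^{-1}\rho_b$. Then $a'+y$ is inverse to $a$ on every fiber, and it remains to see that $y$ is smooth in $b$.

Trivialize $V$ near $c\in B$. By Lemma \ref{lemma:gauss}, $T_b$ is a smooth family of operators on Schwartz space.
As $b\to c$, the symbol $a_b\#_b(a'_b+y_c)-1=T_by_c-\rho_b$ tends to zero in that space.
So $\|T_b^{-1}\|$ is locally bounded, and the $T_b^{-1}$ are locally equicontinuous on Schwartz space.
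The identity
\[ y_b-y_c=T_b^{-1}\big(\rho_b-\rho_c-(T_b-T_c)y_c\big)\]
now shows that $y$ is continuous, and then that it is $C^1$ with $\partial_by=T^{-1}(\partial_b\rho-(\partial_bT)y)$.
Smoothness follows by induction.
\end{proof}

\section{Classical and Heisenberg operators}\label{section:calculi}

From now on $M$ is a closed manifold of dimension $m$, and $H\subset TM$ is a smooth subbundle of rank $n$, with $0<n<m$.
A compact Lie group $\Gamma$, which may be trivial, acts on $M$ and preserves $H$.
Put $N=TM/H$. An invariant metric splits $T^*M=H^*\oplus N^*$, and we write covectors as $\zeta=(\xi,\eta)$.
The Levi form at $\eta\in N^*$ is
\[ \omega_\eta(X,X')=-\eta([X,X']),\qquad X,X'\in C^\infty(M,H).\]
We apply Section \ref{section:weyl} to this form, with
\[ B=S(N^*)\subset S^*M,\qquad V=\{(\xi,\eta)\mid |\eta|=1\},\qquad Y=S(H^*)\times_MB.\]

A {\em Heisenberg symbol} of order zero is a smooth function on $T^*M\setminus 0$ with $a(t\xi,t^2\eta)=a(\xi,\eta)$ for $t>0$.
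It is determined by $a|_V\in\WW$, whose boundary value is the equatorial symbol $a_0(\xi)=a(\xi,0)$.
Every Schwartz symbol on $V$ arises in this way, from a Heisenberg symbol that vanishes to infinite order at $\eta=0$.

Take a local orthonormal frame $X_1,\dots,X_m$ whose first $n$ members span $H$.
On $\RR^m=\RR^n\oplus\RR^{m-n}$ put
\[ \delta_t(v',v'')=(tv',t^2v''),\qquad |v|_H=(|v'|^4+|v''|^2)^{1/4},\qquad Q=2m-n.\]
Let $K_x$ be the distribution with $\ang{K_x,e^{i\zeta\cdot v}}=a(x,\zeta)$.
It is homogeneous of degree $-Q$, and is a multiple of the Dirac mass plus a principal value.
With a cutoff $\chi$ equal to $1$ near zero, the symbol is quantized locally by
\begin{equation}\label{eq:quant}
Pu(x)=\big\langle K_x(v),\,\chi(v)\,u(\exp(v\cdot X)x)\big\rangle .
\end{equation}

We use two standard facts about the Heisenberg calculus of the filtration $H\subset TM$.
For the first see \cite{vEY,DH}, or \cite{BG} in corank one; for the second see \cite{Ew,AMY}.
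\begin{itemize}
\item The operators of order zero form a $*$-algebra of bounded operators on $L^2(M)$. Modulo compact operators they are those obtained from \eqref{eq:quant} by a partition of unity. The principal symbol is a $*$-homomorphism when the $K_x$ are multiplied by convolution in the osculating groups $H_x\oplus N_x$.
\item The essential norm of $P$ is the supremum over $x$ of the $L^2$ operator norm of convolution by $K_x$.
\end{itemize}
Fourier transformation along $N_x$ decomposes this convolution into the operators $\lambda_\eta(a)$.
So symbols multiply by $\#$, and the essential norm is the norm of $W$.
Let $S_H\subset W$ be the closure of the Heisenberg symbols. It contains $J$, and $S_H/J=C(S(H^*))$.
The two calculi give injective $*$-homomorphisms $\Op$ and $\Op_H$ from $C(S^*M)$ and $S_H$ to the Calkin algebra, which agree on $C(M)$.

\begin{lemma}\label{lemma:relations}
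Let $f\in C^\infty(S^*M)$, and let $a$ be a Heisenberg symbol of order zero.
\begin{enumerate}
\item[(i)] $\Op(f)$ and $\Op_H(a)$ commute.
\item[(ii)] If $f$ vanishes near $B$, then $\Op(f)\Op_H(a)=\Op(fa_0)$.
\item[(iii)] If $a|_V$ is Schwartz, then $\Op(f)\Op_H(a)=\Op_H(f|_B\,a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first compute the ordinary symbol of \eqref{eq:quant} in a chart.
Write $\exp(v\cdot X)x=x+z\cdot X(x)$, with $z=\varphi_x(v)=v+O(|v|^2)$.
The map $\delta_t^{-1}\varphi_x\delta_t$ is smooth up to $t=0$, where it equals
\[ \varphi^0_x(v)=(v',v''+q_x(v'))\]
for a quadratic map $q_x$.
The distribution $K_x^\natural=(\varphi_x^0)_*K_x$ is again homogeneous, and corresponds to the Heisenberg symbol
\[ a^\natural(x,\xi,\eta)=e^{i\eta\cdot q_x(-i\partial_\xi)}a(x,\xi,\eta).\]
The operation $a\mapsto a^\natural$ does not change $a_0$. It preserves Schwartz symbols, and commutes with multiplication by functions of $(x,\eta)$.

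By rescaling, $(\varphi_x)_*(\chi K_x)-\chi K_x^\natural$ is $O(|z|_H^{1-Q})$ away from $z=0$.
It has no part supported at $0$: the images of $\{|v|_H<\epsilon\}$ under $\varphi_x$ and $\varphi_x^0$ differ by a set of volume $O(\epsilon^{Q+1})$, on which both kernels are $O(\epsilon^{-Q})$.
If $z(x,y)$ is defined by $y=x+z\cdot X(x)$, then $z(y,x)=-z(x,y)+O(|z|^2)$, so $|z(x,y)|_H$ and $|z(y,x)|_H$ are comparable.
By Schur's test, the part of the error with $|z|_H<\epsilon$ has norm $O(\epsilon)$. The rest has a bounded kernel, so the error is compact.
Consequently $P$ is, modulo compact operators, the operator whose symbol for large $\zeta$ is $a^\natural(x,\zeta)$, with $\zeta$ expressed in the frame.

Suppose that $k\ge0$ and that, for large $\zeta$,
\begin{equation}\label{eq:hsymbol}
\partial_x^\alpha\partial_\xi^\beta\partial_\eta^\gamma c=O\big(|\zeta|_H^{-k-|\beta|-2|\gamma|}\big).
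\end{equation}
Since $|\zeta|^{1/2}=O(|\zeta|_H)$, the symbol $c$ lies in $S^{-k/2}_{1/2,1/2}$, a class that is invariant under changes of frame.
In particular $a^\natural\in S^0_{1/2,1/2}$.
The product, in either order, of operators with symbols in $S^0_{1,0}$ and $S^0_{1/2,1/2}$ has the product symbol modulo $S^{-1/2}_{1/2,1/2}$, and the latter class gives compact operators \cite[Chapters II and XIII]{Ta}. This proves (i).

In case (ii), $|\eta|\le C|\xi|$ on the support of $f$. There $a^\natural(x,\xi,\eta)=a^\natural(x,\xi/|\xi|,\eta/|\xi|^2)$ is a classical symbol with principal part $a_0$.

In case (iii), put $c=(f(x,\xi,\eta)-f(x,0,\eta))\,a^\natural$. Then
\[ c(x,t\xi,t^2\eta)=\big(f(x,\xi/t,\eta)-f(x,0,\eta)\big)\,a^\natural(x,\xi,\eta).\]
For $t\ge1$ and $|\zeta|_H$ near $1$, each derivative of the first factor is bounded by $t^{-1}$ times a power of $|\eta|^{-1}$. The second factor vanishes to infinite order at $\eta=0$.
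So $c$ satisfies \eqref{eq:hsymbol} with $k=1$, and gives a compact operator.
\end{proof}

\section{The extended calculus of a distribution}\label{section:extended}

Let $\Psi_e$ be the $C^*$-algebra on $L^2(M)$ generated by the classical and the Heisenberg operators of order zero.
For a co-oriented contact structure this is the algebra $\Psi_{eH}$ of \cite{vE}.
Mohsen \cite{Mo3} has developed a calculus containing both kinds of operators for general H\"ormander vector fields.
We need only the symbols of order zero, in a concrete form, and we derive this directly.

Blowing up $B$ in $S^*M$ produces the manifold
\[ Z=\{(u,t,\eta)\mid u\in S(H^*),\ \eta\in N^*,\ t\ge0,\ t^2+|\eta|^2=1\},\]
whose boundary is $Y$.
The {\em extended cosphere bundle} is $S^*_eM=\Vb\cup_YZ$.
We call $\Vb$ its Heisenberg face and $Z$ its classical face.
Let $p\colon S^*_eM\to S^*M$ be the projection to $B$ on $\Vb$, and $(u,t,\eta)\mapsto(tu,\eta)$ on $Z$.
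The algebra of extended symbols is
\[ S_e=\{(a,c)\in W\oplus C(Z)\mid a|_Y=c|_Y\}.\]
A symbol is {\em smooth} if $a\in\WW$ and $c\in C^\infty(Z)$. Smooth symbols are dense.
To a classical symbol $f$ we assign the central element $p^*f$, and to a Heisenberg symbol $a$ the pair $(a|_V,a_0(u))$.

\begin{proposition}\label{prop:symbol}
These assignments extend to an exact sequence of $\Gamma$-$C^*$-algebras
\[ 0\to\KK\to\Psi_e\stackrel{\sigma_e}{\lra}S_e\to0.\]
\end{proposition}
\begin{proof}
Let $T=C(S^*M)\otimes S_H$. Lemma \ref{lemma:relations}(i) gives a surjection $q\colon T\to\Psi_e/\KK$.
The assignments above give $s\colon T\to S_e$. This is onto as well, since its image contains $J$ and separates the points of $Z$.

We show that $\ker s\subset\ker q$, by checking that $\pi\circ q$ vanishes on $\ker s$ for every irreducible representation $\pi$ of $\Psi_e/\KK$.
By Lemma \ref{lemma:relations}(iii),
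\[ q(t)\Op_H(a)=\Op_H(s(t)a),\qquad t\in T,\ a\in J.\]
So $\Op_H(J)$ is an ideal. If $\pi$ does not vanish on it, then $\pi$ is nondegenerate on it, and the identity gives our claim.
Otherwise $\pi$ factors through a commutative algebra. It is then evaluation at some $\zeta\in S^*M$ on classical symbols, and at some $u\in S(H^*)$ on Heisenberg symbols, with $\zeta$ and $u$ over the same point of $M$.
If $\zeta=(\xi,\eta)\notin B$, Lemma \ref{lemma:relations}(ii) forces $u=\xi/|\xi|$. If $\zeta\in B$, then $(u,\zeta)\in Y$.
In both cases $\pi\circ q$ is $s$ followed by evaluation at a point of $Z$.

We obtain a surjection $S_e\to\Psi_e/\KK$. It restricts to $\Op_H$ on the ideal $J$, and to $\Op$ on the ideal $C_0(Z\setminus Y)=C_0(S^*M\setminus B)$.
Its kernel meets these two ideals trivially, so it annihilates them, and is therefore zero.
\end{proof}

Equivariant vector bundles $E,F$ over $M$ are summands of trivial ones. So operators and symbols from $E$ to $F$ are defined as corners of matrix algebras over $\Psi_e$ and $S_e$.
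By Proposition \ref{prop:symbol}, an operator is Fredholm exactly when its symbol is invertible.
For a smooth symbol $\sigma=(a,c)$ this means that $c$ is invertible at each point of $Z$ and that each $\lambda_b(a)$ is invertible, and then $\sigma^{-1}$ is smooth.
To see this, apply Lemma \ref{lemma:inverse} to $\left(\begin{smallmatrix}0&a^*\\ a&0\end{smallmatrix}\right)\oplus1$.

\section{The reduction to elliptic operators}\label{section:reduction}

We use equivariant $K$-theory $K^\Gamma_*(A)\cong K_*(A\rtimes\Gamma)$ as in \cite{Ph}, and the following theorem of Gillaspy \cite{Gi}.
Let a second countable locally compact group $G$ act on a second countable locally compact Hausdorff space $X$, and let a continuous circle-valued $2$-cocycle on $G\ltimes(X\times[0,1])$ be given.
If $G$ satisfies the Baum--Connes conjecture with coefficients, then evaluation at any $t\in[0,1]$ induces an isomorphism on the $K$-theory of the reduced twisted groupoid $C^*$-algebras.
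The hypothesis holds for amenable groups \cite{HK}.

\begin{lemma}\label{lemma:thom}
The inclusion $C(B)\to W$ induces an isomorphism in $K_*^\Gamma$.
\end{lemma}
\begin{proof}
Let $\mathbf J\subset\mathbf W$ be the algebras of the form $t\omega$ over $B\times[0,1]$, and $J_t\subset W_t$ those for fixed $t$.
We claim that evaluation $\mathbf J\to J_t$ is an isomorphism in $K^\Gamma_*$.

Choose an equivariant bundle $V'$ with $V\oplus V'=B\times U$, where $U$ is a real representation, and let $X$ be the total space of $V'$.
The bundle $V'\oplus V'$ is complex. By the $C(B)$-linear Thom isomorphism \cite{Ka}, it suffices to prove the claim after tensoring over $C(B)$ with $C_0(V'\oplus V')$.
This turns $J_t$ into the algebra $J$ of the trivial bundle $X\times U\to X$ with the form $t\omega\oplus0$.
After Fourier transformation in $U$, its crossed product by $\Gamma$ is the twisted algebra of the groupoid $(U^*\rtimes\Gamma)\ltimes X$. Here $U^*$ acts trivially on $X$, and the cocycle on a pair $(v,g),(v',g')$ with range $x$ is $\exp(-\frac{it}2\omega_x(v,gv'))$.
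The same description holds for $\mathbf J$. Since $U^*\rtimes\Gamma$ is amenable, Gillaspy's theorem proves the claim.

By \eqref{eq:weyl} and the five lemma, each $\mathbf W\to W_t$ is an isomorphism in $K^\Gamma_*$.
The composition $C(B)\to\mathbf W\to W_0=C(\Vb)$ is an equivariant homotopy equivalence.
So $C(B)\to\mathbf W$ is an isomorphism in $K_*^\Gamma$, and we evaluate at $t=1$.
\end{proof}

\begin{proposition}\label{prop:reduction}
The map $p^*\colon K^*_\Gamma(S^*M)\to K_*^\Gamma(S_e)$ is an isomorphism.
If $\sigma$ is an invariant invertible symbol from $E$ to $F$, there are an equivariant bundle $E_0$ and a smooth invariant classical elliptic symbol $\tau\colon E\oplus E_0\to F\oplus E_0$, such that $\sigma\oplus1$ and $p^*\tau$ are joined by a path of invariant invertible symbols.
If $\sigma$ is smooth, the path can be taken piecewise linear with smooth vertices.
\end{proposition}
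\begin{proof}
The map $p^*$ identifies the ideals $C_0(S^*M\setminus B)$ and $C_0(Z\setminus Y)$, and induces $C(B)\to W$ on the quotients.
Lemma \ref{lemma:thom} and the five lemma give the first assertion.

The existence of $\sigma$ shows that $[E]=[F]$ in $K_0^\Gamma(S_e)$, hence in $K^0_\Gamma(S^*M)$.
So for some $E_0$ there is an invariant classical elliptic symbol $\tau_0\colon E\oplus E_0\to F\oplus E_0$.
Enlarge $E_0$ so that $E\oplus E_0$ is the product of $M$ with a representation.
Then $(p^*\tau_0)^{-1}(\sigma\oplus1)$ defines a class in $K_1^\Gamma(S_e)$.
By surjectivity, after a further enlargement of $E_0$ it is homotopic to $p^*\tau_1$ for a classical symbol $\tau_1$.
Take $\tau=\tau_0\tau_1$.
The smoothness assertions hold because smooth invariant symbols are dense among invariant symbols, and invertibility is an open condition.
\end{proof}

The path lifts to a path of invariant Fredholm operators.
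An invariant operator with symbol $\sigma$ therefore has the same index in $R(\Gamma)$, and the same class in $K_0^\Gamma(M)$, as an elliptic operator with symbol $\tau$.
The proposition gives no formula for $\tau$. The next section lets us compute the index without one.

\section{Differential forms on the extended cosphere bundle}\label{section:forms}

Let $U\to B$ be a vector bundle with a connection $\nabla e_k=\sum C_{lk}e_l$ of curvature $R=dC+C\wedge C$. From here on repeated indices are summed.
The vertical $1$-forms $\theta_l=d\xi_l+C_{lk}\xi_k$ satisfy
\[ d\theta_l=-C_{lk}\theta_k+R_{lk}\xi_k.\]
A form on $U$ is locally a polynomial in the $\theta_l$ and the differentials of base coordinates. It is tempered if its coefficients are.
Let $\partial_j$ act on these coefficients, and let $\iota_j$ be contraction with the vertical vector $e_j$. Both operators are tensorial in $e_j$.
For a section $\mu$ of $U\otimes U$ define the graded commutator
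\[ D_\mu=[d,\ \mu_{jk}\,\iota_j\partial_k].\]
Evaluation on $\xi_l$ and $\theta_l$ gives $[d,\iota_j]=\partial_j+C_{lj}\iota_l$ and $[d,\partial_k]=C_{lk}\partial_l-R_{lk}\iota_l$. Hence
\begin{equation}\label{eq:D}
D_\mu=\mu_{jk}\,\partial_j\partial_k+(\nabla\mu)_{jk}\,\iota_j\partial_k+\mu_{jk}R_{lk}\,\iota_j\iota_l .
\end{equation}
The three terms preserve the degree of a form and have coefficients on $B$, so they commute with one another and with the terms of any $D_\nu$.
The last two are nilpotent.
We can therefore extend the operator of Section \ref{section:weyl} to tempered forms by
\[ G_\mu=\exp\Big(\frac i2D_\mu\Big).\]
This is the previous Fourier multiplier followed by a differential operator.
It commutes with multiplication by forms on $B$ and with restriction to submanifolds of $B$, and $G_\mu G_\nu=G_{\mu+\nu}$.

\begin{lemma}\label{lemma:natural}
The operator $G_\mu$ commutes with $d$.
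If $L\colon U'\to U$ is a parallel bundle map, $\mu$ is a section of $U'\otimes U'$, and $L_*\mu=(L\otimes L)\mu$, then $G_\mu L^*=L^*G_{L_*\mu}$.
\end{lemma}
\begin{proof}
We have $[d,D_\mu]=0$ because $d^2=0$.
Since $L$ is parallel, $\partial_vL^*=L^*\partial_{Lv}$ and $\iota_vL^*=L^*\iota_{Lv}$ for $v\in U'$, so $D_\mu L^*=L^*D_{L_*\mu}$.
It follows that $G_{(1-s)\mu}\,d\,G_{s\mu}\alpha$ and $G_{(1-s)\mu}L^*G_{sL_*\mu}\alpha$ have zero derivative in $s$.
\end{proof}

Fix an invariant connection on $V$. It need not preserve $\omega$.
For tempered forms on $V$, let $\alpha\boxtimes\beta$ be the exterior product of their pullbacks to $V\oplus V$, and put
\begin{equation}\label{eq:star}
\alpha\star\beta=\Delta^*G_{\omega^{12}}(\alpha\boxtimes\beta).
\end{equation}
On functions this is $\#$. If one factor comes from $B$, it is the exterior product.

Let $\Omega_e$ be the space of pairs of smooth forms on $\Vb$ and on $Z$ that have the same pullback to $Y$.
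We multiply by $\star$ on $\Vb$ and by $\wedge$ on $Z$, and call this product $\star$ as well.

\begin{lemma}\label{lemma:dga}
With the product $\star$ and the de Rham differential, $\Omega_e$ is a differential graded algebra. Its part of degree zero is the algebra of smooth symbols.
\end{lemma}
\begin{proof}
The Leibniz rule follows from \eqref{eq:star} and Lemma \ref{lemma:natural}.
The same lemma shows that both $(\alpha\star\beta)\star\gamma$ and $\alpha\star(\beta\star\gamma)$ are the pullback to the diagonal of
$G_{\omega^{12}+\omega^{13}+\omega^{23}}(\alpha\boxtimes\beta\boxtimes\gamma)$.

It remains to examine the boundary.
Say that a form on $V$ has {\em order $k$} if the coefficient of each monomial with $l$ factors $\theta$ is a symbol of order $k-l$.
On $V\oplus V$ we use the same notion with one order for each summand.
Each $\partial_j$ or $\iota_j$ lowers an order by one, and every $G_\mu$ preserves orders by Lemma \ref{lemma:gauss}.
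Smooth forms on $\Vb$ have classical coefficients and order zero.
Conversely, a form of order $-1$ with classical coefficients is smooth on $\Vb$ and pulls back to zero on $Y$.
Indeed, if $\xi=u/\rho$ with $|u|=1$, then $\rho\theta_j$ is the sum of a smooth form and $-u_j\,d\rho/\rho$, and $d\rho$ occurs at most once in a product.
For smooth forms $\alpha,\beta$ on $\Vb$, Taylor's formula for $G_{s\omega^{12}}$ shows that $\alpha\star\beta-\alpha\wedge\beta$ has classical coefficients and order $-2$.
So $\Omega_e$ is closed under $\star$.
\end{proof}

\vskip 6pt
We turn to integration. Fix $g\in\Gamma$.
Over $B^g$ there is a parallel splitting $V=V_0\oplus V_1$, where $V_0$ is fixed by $g$ and $g-1$ is invertible on $V_1$.
The invariant form $\omega$ splits accordingly as $\omega_0+\omega_1$.
The fixed set of $g$ in $S^*_eM$ is $S^*_eM^g=\Vb_0\cup Z^g$.

Over a component of $M^g$ of dimension $k>0$, orient $S^*M^g$ by $\vartheta\wedge(d\vartheta)^{k-1}$, where $\vartheta=\sum\zeta_j\,dx_j$ is the Liouville form.
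The interior of $Z^g$ is an open subset of $S^*M^g$, and so is $V_0$, by radial projection. We orient the two faces in this way.
They induce opposite orientations on $Y^g$, as one sees by identifying them with the regions $|\xi|\ge|\eta|$ and $|\xi|\le|\eta|$.
Over some components one face may be empty.

Let $j\colon V_0\to V|_{B^g}$ be the inclusion. For $\alpha\in\Omega_e$ define a form $r_g\alpha$ on $S^*_eM^g$ by ordinary restriction on $Z^g$, and on $V_0$ by
\begin{equation}\label{eq:rg}
r_g\alpha=j^*G_\mu(\alpha|_{V|_{B^g}}),\qquad \mu=\big(1\otimes(g-1)^{-1}\big)\,\omega_1 .
\end{equation}
For $g=1$ this is the identity.
The quadratic form of $\mu$ is, up to a constant, the one given by the Cayley transform of $g$ in the twisted traces of \cite{Fe} and \cite{GvE3}.

\begin{lemma}\label{lemma:trace}
Let $c$ be a form on $M^g$, and let $\alpha,\beta\in\Omega_e$ be homogeneous. Then
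\[ \int_{S^*_eM^g}r_g(\alpha\star\beta)\wedge c=(-1)^{|\alpha||\beta|}\int_{S^*_eM^g}r_g(g^*\beta\star\alpha)\wedge c .\]
If $c$ is closed, then $\int_{S^*_eM^g}r_g(d\alpha)\wedge c=0$.
\end{lemma}
\begin{proof}
As in Lemma \ref{lemma:dga}, $r_g\alpha-j^*\alpha$ has classical coefficients and order $-2$.
So $r_g\alpha$ is smooth on both faces, and its two pullbacks to $Y^g$ agree.
Since $r_g$ commutes with $d$, the last assertion is Stokes' theorem.

In the first assertion the integrands coincide on $Z^g$, so we work over $B^g$.
Put
\[ \nu=\mu^{11}+(\mu+\omega)^{12}+\mu^{21}+\mu^{22},\qquad L(\xi,\xi')=(\xi',g\xi).\]
Then $L\Delta j=\Delta j$ and $L^*(\alpha\boxtimes\beta)=(-1)^{|\alpha||\beta|}g^*\beta\boxtimes\alpha$. Lemma \ref{lemma:natural} gives
\begin{align*}
r_g(\alpha\star\beta)&=(\Delta j)^*G_\nu(\alpha\boxtimes\beta),\\
(-1)^{|\alpha||\beta|}r_g(g^*\beta\star\alpha)&=(\Delta j)^*G_{L_*\nu}(\alpha\boxtimes\beta).
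\end{align*}
By the choice of $\mu$ we have $(g\otimes g)\mu=\mu$ and $(1\otimes g)\mu=\mu+\omega_1$. Hence also $(g\otimes1)(\mu+\omega)=\mu+\omega_0$, and
\[ L_*\nu=\mu^{11}+(\mu+\omega_1)^{12}+(\mu+\omega_0)^{21}+\mu^{22}.\]
Therefore
\[ \nu-L_*\nu=\omega_0^{12}-\omega_0^{21}=(i_1\otimes\Delta)\omega_0-(\Delta\otimes i_1)\omega_0 .\]
The subbundle $\Delta V_0$ is parallel. So by \eqref{eq:D}, one of the two derivations in every term of $D_{\nu-L_*\nu}$ is directed along $\Delta V_0$. Now
\[ G_\nu-G_{L_*\nu}=\frac i2\,D_{\nu-L_*\nu}\int_0^1G_{s\nu+(1-s)L_*\nu}\,ds .\]
Thus the difference of our two forms is, locally over $B^g$, a sum of terms $\iota_k\gamma$ and $\partial_k\gamma$, where each $\gamma$ is a form of order $-1$ on $V_0$.
Let $n_0$ be the rank of $V_0$. Integration over the fiber sees only the coefficient of $\theta_1\cdots\theta_{n_0}$.
For $\iota_k\gamma$ this coefficient is zero.
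For $\partial_k\gamma$ it is a derivative of a symbol of order $-n_0-1$, and has integral zero.
\end{proof}

\section{The index formula}\label{section:index}

Give the equivariant bundles $E$ and $F$ invariant connections over $M$, with curvatures $R^E$ and $R^F$.
Forms on $M$ are graded central in $\Omega_e$. So $\star$ and $r_g$ extend to forms with values in homomorphisms of bundles, and the covariant derivative $\nabla$ is a derivation for $\star$.
For a smooth invertible symbol $\sigma$ from $E$ to $F$, with inverse $\sigma^{-1}$ in the symbol algebra, put
\[ A=\sigma^{-1}\star\nabla\sigma,\qquad R_s=R^E+s\nabla A+s^2A\star A.\]
Its Chern--Simons form is
\[ \CS(\sigma)=\kappa\int_0^1A\star\exp_\star(\kappa R_s)\,ds\ \in\ \Omega_e(\End E),\qquad \kappa=\frac i{2\pi}.\]
The exponential is a finite sum, since $\star$ respects degrees.

For $g\in\Gamma$ let $\mathcal N$ be the complexified normal bundle of $M^g$. Using the Levi-Civita connection, define the closed form
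\[ \mathcal T_g=\frac{\Td(TM^g\otimes\CC)}{\det(1-g\,e^{\kappa R^{\mathcal N}})},\]
and for $\alpha\in\Omega_e(\End E)$ put
\[ \Tr_g\alpha=\int_{S^*_eM^g}\tr(g\,r_g\alpha)\wedge\mathcal T_g .\]

\begin{lemma}\label{lemma:homotopy}
The number $\Tr_g\CS(\sigma)$ is constant along every line segment of smooth invariant invertible symbols.
\end{lemma}
\begin{proof}
In a local frame of $E$ over $M^g$, the matrix of an invariant form $\beta$ satisfies $g^*\beta=g\beta g^{-1}$.
Apply Lemma \ref{lemma:trace} to matrix entries, with a partition of unity on $M^g$. It shows that $\Tr_g$ is a graded trace on the invariant forms in $\Omega_e(\End E)$.
Since $g$ is a parallel endomorphism of $E|_{M^g}$, it also gives $\Tr_g\circ\nabla=0$.

The rest is the usual transgression argument, in which we omit $\star$.
Let $\sigma_t$ be the segment. Its inverse is smooth in $t$, by Lemma \ref{lemma:inverse} over $B\times[0,1]$.
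With $\nabla_s=\nabla+s[A,\,\cdot\,]$ we have
\[ \Tr_g\circ\nabla_s=0,\qquad\nabla_sR_s=0,\qquad\partial_sR_s=\nabla_sA,\qquad\partial_tR_s=s\nabla_s\dot A .\]
Integration by parts and the trace property give
\begin{align*}
\partial_t\Tr_g(AR_s^k)&=\Tr_g(\dot AR_s^k)+s\sum_{l=0}^{k-1}\Tr_g\big((\nabla_sA)R_s^l\dot AR_s^{k-1-l}\big)\\
&=\partial_s\big(s\Tr_g(\dot AR_s^k)\big).
\end{align*}
Hence $\partial_t\Tr_g\CS(\sigma_t)=\kappa\Tr_g(\dot Ae^{\kappa R_1})$.
Since $\dot A=\nabla_1(\sigma^{-1}\dot\sigma)$, this equals $\kappa\Tr_g\nabla_1(\sigma^{-1}\dot\sigma\,e^{\kappa R_1})=0$.
\end{proof}

\begin{theorem}\label{theorem}
Let $M$ be a closed manifold and $H\subset TM$ any smooth subbundle with $0<\operatorname{rank}H<\dim M$.
Let $P\colon L^2(M,E)\to L^2(M,F)$ be a Fredholm operator in the extended Heisenberg algebra of $(M,H)$, with smooth symbol $\sigma$. Then
\[ \Index P=\int_{S^*_eM}\tr\CS(\sigma)\wedge\Td(TM\otimes\CC).\]
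More generally, suppose that a compact Lie group $\Gamma$ acts on $(M,H)$, $E$ and $F$, and commutes with $P$. Then for every $g\in\Gamma$,
\begin{align*}
\tr(g\mid\Index_\Gamma P)={}&\int_{S^*_eM^g}\tr\big(g\,r_g\CS(\sigma)\big)\wedge\mathcal T_g\\
&+\sum_x\frac{\tr(g\mid E_x)-\tr(g\mid F_x)}{\det(1-g\mid T_xM)},
\end{align*}
where $x$ runs through the isolated fixed points of $g$.
\end{theorem}
\begin{proof}
The first formula is the case $g=1$ of the second.
Neither side of the second changes when $\sigma$ is replaced by $\sigma\oplus1_{E_0}$, with the same connection on both copies of $E_0$.
Both sides are constant along segments of smooth invariant invertible symbols, the right side by Lemma \ref{lemma:homotopy}.
By Proposition \ref{prop:reduction} we may therefore assume that $\sigma=p^*\tau$, where $\tau$ is a classical elliptic symbol.

On the Heisenberg face all the forms involved then come from $B$. So $\star$ is the exterior product and $r_g$ is ordinary restriction.
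Thus $\tr(g\,r_g\CS(\sigma))=p^*c$, where $c$ is the ordinary Chern--Simons form of $\tau$ on $S^*M^g$. It satisfies
\[ dc={\rm ch}_g(F)-{\rm ch}_g(E),\qquad {\rm ch}_g(E)=\tr(g\,e^{\kappa R^E}).\]
Pullback by $p$ preserves integrals over $S^*M^g$.
Where $V_0$ has positive rank, $p$ is a diffeomorphism from the interior of $Z^g$ onto a set of full measure, and forms of top degree pull back to zero on $\Vb_0$.
Where $V_0$ has rank zero, $Z^g$ is empty and $p$ is the identity.

The fixed point formula of Atiyah, Segal and Singer \cite{AS2,AS3} states that the character of the index is $\int_{T^*M^g}{\rm ch}_g(\tau)\wedge\mathcal T_g$, where $T^*M^g$ is oriented by the top power of $d\vartheta$.
The compactly supported class ${\rm ch}_g(\tau)$ is represented by ${\rm ch}_g(E)-{\rm ch}_g(F)+d(\psi c)$, where $\psi$ vanishes near the zero section and equals $1$ for $|\zeta|\ge\frac12$.
Integrate over the unit disk bundle.
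An isolated fixed point gives its term in the sum.
Over a component of positive dimension the forms from $M^g$ contribute nothing, and Stokes' theorem leaves $\int_{S^*M^g}c\wedge\mathcal T_g$.
\end{proof}

For trivial bundles with trivial connections we have $R_s=-s(1-s)A\star A$, and integration in $s$ gives \eqref{eq:intro}.

Theorem 4 of \cite{vE} includes the statement that the index of a scalar operator on a contact manifold depends only on the Heisenberg part of its symbol.
This persists for every $H$ and for systems of small size, but it fails for large ones.

\begin{corollary}\label{corollary}
Let $P$ be as in Theorem \ref{theorem}. Suppose either that $P$ belongs to the Heisenberg calculus proper, or that $P$ is an $r\times r$ system with $2r<\dim M$, in which case we use trivial connections on $E$ and $F$. Then
\[ \Index P=\int_{H^*\times_MS(N^*)}\tr\CS(\sigma)\wedge\Td(TM\otimes\CC),\]
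and the integral converges absolutely.
On the other hand, for every $r\ge\dim M$ there is an $r\times r$ system of index $1$ whose symbol is the identity on the Heisenberg face.
\end{corollary}
\begin{proof}
The integrand is smooth on the compact manifold $\Vb$, so we need only show that $Z$, which has dimension $2m-1$, contributes nothing.
For a Heisenberg operator the integrand on $Z$ is pulled back from $S(H^*)$, which has smaller dimension.
For an $r\times r$ system, the Amitsur--Levitzki identity gives $(\sigma^{-1}d\sigma)^{2r}=0$ on $Z$. The integrand then has degree at most $2r-1+m<2m-1$.

For the last assertion take $\tau\colon S^*M\to U(r)$ equal to $1$ outside a ball disjoint from $B$, and representing a generator of $\pi_{2m-1}(U(r))$ on that ball.
In \eqref{eq:intro} the terms with $k<m$ are exact, and the term $k=m$ is $\pm1$ by Bott periodicity. Replace $\tau$ by $\tau^{-1}$ if necessary.
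\end{proof}

\vskip 6pt
\noindent {\bf Remark 1.}
The formulas of \cite{Bo,vE} for contact manifolds contain the Todd class of $H^{1,0}$, while ours contains that of $TM\otimes\CC$.
The curvature term in \eqref{eq:D} accounts for the difference.
To illustrate this, let $V$ have rank two, let the connection be orthogonal with $R_{21}=\phi$, and let $\omega=e_1\otimes e_2-e_2\otimes e_1$ in an oriented orthonormal frame.
The vertical forms then generate a Clifford algebra,
\[ \theta_j\star\theta_k=\theta_j\wedge\theta_k+\tfrac i2\,\delta_{jk}\,\phi .\]
The vacuum projection $\Pi=2e^{-|\xi|^2}$, which is the symbol of the Szeg\H{o} projection, has curvature $\Pi\star d\Pi\star d\Pi=i(\theta_1\wedge\theta_2+\phi/2)\,\Pi$.
Since $(\theta_1\wedge\theta_2)^{\star2}=\phi^2/4$, we find
\[ \int_{V/B}\Pi\star\exp_\star(\kappa\,\Pi\star d\Pi\star d\Pi)=\frac{1-e^x}{x},\qquad x=-\frac{\phi}{2\pi}=c_1(V).\]
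Multiplication by this factor changes $\Td(V\otimes\CC)$ into $-\Td(V)$.
The calculation is of the kind introduced by Mathai and Quillen \cite{MQ}.

\vskip 6pt
\noindent {\bf Remark 2.}
Smoothness of the symbol is no real restriction, since every invertible symbol can be replaced by a nearby smooth one without changing the index.
A Heisenberg elliptic operator of nonzero order is brought to order zero by composing it with an invertible Heisenberg operator of the opposite order \cite{DH}.
Corollary \ref{corollary} thus computes the index of every Heisenberg elliptic differential operator on $(M,H)$. This includes quaternionic contact manifolds, and CR manifolds of any codimension with arbitrary Levi form.

\vskip 6pt
\noindent {\bf Remark 3.}
Our argument does not cover filtrations of $TM$ of depth greater than two.
In depth two, once the central variable $\eta$ is fixed, the symbol product commutes with translations in $\xi$, and Section \ref{section:forms} depends on this.
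We do not know whether there is an analogue of the product $\star$ in greater depth.

\begin{thebibliography}{GvE3}

\bibitem[AMY]{AMY} I. Androulidakis, O. Mohsen and R. Yuncken, {\em A pseudodifferential calculus for maximally hypoelliptic operators and the Helffer--Nourrigat conjecture}, arXiv:2201.12060.

\bibitem[ASe]{AS2} M. F. Atiyah and G. B. Segal, {\em The index of elliptic operators II}, Ann. of Math. {\bf 87} (1968), 531--545.

\bibitem[ASi]{AS3} M. F. Atiyah and I. M. Singer, {\em The index of elliptic operators III}, Ann. of Math. {\bf 87} (1968), 546--604.

\bibitem[BvE]{BvE} P. Baum and E. van Erp, {\em $K$-homology and index theory on contact manifolds}, Acta Math. {\bf 213} (2014), 1--48.

\bibitem[BG]{BG} R. Beals and P. Greiner, {\em Calculus on Heisenberg manifolds}, Ann. of Math. Studies 119, Princeton, 1988.

\bibitem[BM]{BM} E. J. Beggs and S. Majid, {\em Semiclassical differential structures}, Pacific J. Math. {\bf 224} (2006), 1--44.

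\bibitem[Bo]{Bo} L. Boutet de Monvel, {\em On the index of Toeplitz operators of several complex variables}, Invent. Math. {\bf 50} (1979), 249--272.

\bibitem[DH]{DH} S. Dave and S. Haller, {\em Graded hypoellipticity of BGG sequences}, Ann. Global Anal. Geom. {\bf 62} (2022), 721--789.

\bibitem[EM]{EM} C. Epstein and R. Melrose, {\em The Heisenberg algebra, index theory and homology}, unpublished manuscript.

\bibitem[Ew]{Ew} E. Ewert, {\em Pseudodifferential operators on filtered manifolds as generalized fixed points}, J. Noncommut. Geom. {\bf 17} (2023), 333--383.

\bibitem[Fe]{Fe} B. Fedosov, {\em On $G$-trace and $G$-index in deformation quantization}, Lett. Math. Phys. {\bf 52} (2000), 29--49.

\bibitem[Gi]{Gi} E. Gillaspy, {\em $K$-theory and homotopies of $2$-cocycles on transformation groups}, J. Operator Theory {\bf 73} (2015), 465--490; arXiv:1402.3280.

\bibitem[GK]{GK} M. Goffeng and A. Kuzmin, {\em Index theory of hypoelliptic operators on Carnot manifolds}, arXiv:2203.04717.

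\bibitem[GvE1]{GvE1} A. Gorokhovsky and E. van Erp, {\em The Heisenberg calculus, index theory and cyclic cohomology}, Adv. Math. {\bf 399} (2022); arXiv:2010.02884.

\bibitem[GvE2]{GvE2} A. Gorokhovsky and E. van Erp, {\em Cyclic cohomology and the extended Heisenberg calculus of Epstein and Melrose}, arXiv:2204.11182.

\bibitem[GvE3]{GvE3} A. Gorokhovsky and E. van Erp, {\em An equivariant index theorem for the Heisenberg calculus}, arXiv:2611.31538.

\bibitem[HK]{HK} N. Higson and G. Kasparov, {\em $E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space}, Invent. Math. {\bf 144} (2001), 23--74.

\bibitem[Ka]{Ka} G. Kasparov, {\em Equivariant $KK$-theory and the Novikov conjecture}, Invent. Math. {\bf 91} (1988), 147--201.

\bibitem[MQ]{MQ} V. Mathai and D. Quillen, {\em Superconnections, Thom classes, and equivariant differential forms}, Topology {\bf 25} (1986), 85--110.

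\bibitem[Me]{Me97} R. Melrose, {\em Homology and the Heisenberg algebra} (joint work with C. Epstein and G. Mendoza), S\'eminaire sur les \'Equations aux D\'eriv\'ees Partielles 1996--1997, Exp. XII, \'Ecole Polytechnique, 1997.

\bibitem[Mo1]{Mo1} O. Mohsen, {\em Index theorem for inhomogeneous hypoelliptic differential operators}, arXiv:2001.00488.

\bibitem[Mo2]{Mo2} O. Mohsen, {\em On the index of maximally hypoelliptic differential operators}, arXiv:2201.13049.

\bibitem[Mo3]{Mo3} O. Mohsen, {\em Microlocal maximal hypoellipticity from the geometric viewpoint: I}, arXiv:2601.22122.

\bibitem[Ph]{Ph} N. C. Phillips, {\em Equivariant $K$-theory and freeness of group actions on $C^*$-algebras}, Lecture Notes in Math. 1274, Springer, 1987.

\bibitem[Ri]{Ri} M. Rieffel, {\em Deformation quantization for actions of $\RR^d$}, Mem. Amer. Math. Soc. {\bf 106} (1993), no. 506.

\bibitem[Ta]{Ta} M. Taylor, {\em Pseudodifferential operators}, Princeton University Press, 1981.

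\bibitem[vE1]{vE} E. van Erp, {\em An index formula for the extended Heisenberg algebra of Epstein, Melrose and Mendoza}, arXiv:1007.3532.

\bibitem[vE2]{vE10} E. van Erp, {\em The Atiyah--Singer index formula for subelliptic operators on contact manifolds, Parts I and II}, Ann. of Math. {\bf 171} (2010), 1647--1681 and 1683--1706.

\bibitem[vE3]{vE11} E. van Erp, {\em The index of hypoelliptic operators on foliated manifolds}, arXiv:0811.1969.

\bibitem[vEY]{vEY} E. van Erp and R. Yuncken, {\em A groupoid approach to pseudodifferential calculi}, J. Reine Angew. Math. {\bf 756} (2019), 151--182.

\end{thebibliography}

\end{document}
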